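\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}

\title[Volumes of zonotopes with small subdeterminants]{Volumes of zonotopes\\ with small subdeterminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that computing the volume of a zonotope is strongly \#P-hard, even when the generators form a $0/1$ matrix with all minors at most $2$ in absolute value.
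The proof rests on a complexity dichotomy for counting spanning forests with prescribed connections.
As an application, we show that the arithmetic Tutte polynomial is strongly \#P-hard to evaluate at every rational point.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Zonotopes are Minkowski sums of segments, and their volumes are sums of absolute values of determinants.
These volumes appear as numbers of spanning trees, as leading coefficients of Ehrhart polynomials, and as evaluations of arithmetic Tutte polynomials \cite{Sta91, Moc12}.
Dyer, Gritzmann, and Hufnagel proved in 1998 that computing them is \#P-hard, using generators with exponentially large coordinates \cite{DGH98}.
To our knowledge, it has remained open whether the problem is \emph{strongly} \#P-hard, i.e.\ hard also when the coordinates are written in unary.
In this work, we show that it is.
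We also locate the threshold: the volume is a single determinant if all minors of the generating matrix are at most $1$ in absolute value, and it is \#P-hard if the bound is $2$.

Following some background material (Section \ref{sec:preliminaries}), we study two problems about graphs.
We first prove that it is \#P-hard to count the spanning forests with two components that separate a given pair of vertices from another pair (Section \ref{sec:forests}).
The idea is to superimpose an arbitrary graph on a complete multigraph.
The number of separating forests then records the sizes of the trees in the forests of the arbitrary graph, in enough detail to single out its perfect matchings.
Next we consider all linear combinations of forest counts with a fixed number of terminals, and we determine which ones can be computed in polynomial time (Section \ref{sec:quadratic}).

Section \ref{sec:volumes} contains our main results.
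We begin with the hardness of the volume for $0/1$ generators.
Then we give two dichotomies: one for matrices whose non-zero maximal minors have two absolute values, and one for the sum of a graphical zonotope and a fixed zonotope.
In the second case, a single additional segment can be enough to make the problem hard.

In Section \ref{sec:tutte} we turn to the arithmetic Tutte polynomial.
Unlike the classical Tutte polynomial, it has no rational point where evaluation is easy, even for matrices with bounded entries.

In Section \ref{sec:applications} we derive consequences for power sums of minors and for loop-erased random walks, and we close with a question about matrices with three or more values of the minors.

\section{Preliminaries}
\label{sec:preliminaries}

In this section, we fix the notation and collect the known results that we need.
Hardness is always meant with respect to polynomial-time Turing reductions.
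Graphs can have parallel edges, unless they are called simple.

\begin{definition}
Let $A$ be an integer matrix with $r$ rows, rank $r$, and columns $(v_e)_{e\in E}$.
The \emph{zonotope} generated by $A$ is $\sum_{e\in E}[0,v_e]\subseteq \R^r$.
We denote its volume by $\vol(A)$.
\end{definition}

Write $A_B$ for the submatrix with columns in $B\subseteq E$.
By Shephard's formula \cite{She74} and by the Cauchy--Binet formula, respectively, we have
\begin{equation}\label{eq:shephard}
\vol(A)=\sum_{|B|=r}|\det A_B|, \qquad \det(AA^T)=\sum_{|B|=r}(\det A_B)^2 .
\end{equation}
The first formula shows that $\vol$ belongs to \#P.

\begin{definition}
An integer matrix is \emph{totally unimodular} if all its minors lie in $\{0,\pm1\}$, and \emph{totally bimodular} if they all lie in $\{0,\pm1,\pm2\}$.
\end{definition}

For a totally unimodular matrix, the two sums in \eqref{eq:shephard} agree.
The basic example is the incidence matrix of an oriented graph, which has a column $\mathbf e_i-\mathbf e_j$ for every edge $ij$.

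\begin{definition}
Let $G$ be a connected graph, and let $N$ be a non-empty set of vertices, called \emph{terminals}.
For a partition $\pi$ of $N$, let $F_\pi(G)$ be the number of spanning forests of $G$ in which every component contains a terminal and the components induce $\pi$ on $N$.
If $f$ is a $\Q$-valued function on the partitions of $N$, set
\[ F_f(G)=\sum_\pi f(\pi)\,F_\pi(G). \]
\end{definition}

These forests are the \emph{groves} studied by Kenyon and Wilson \cite{KW11}.
For instance, $F_{ab|cd}(G)$ counts the spanning forests with exactly two components, one containing $a,b$ and the other containing $c,d$.
If the edges carry weights, we count each forest with the product of the weights of its edges.
Parallel edges can then be merged by adding their weights.

Given positive integers $x_1,\dots,x_p$, called \emph{masses}, let $K(x_1,\dots,x_p)$ be the graph on $p$ vertices with $x_ix_j$ edges between any two distinct vertices $i$ and $j$.
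If we identify some vertices and discard the loops, we get a graph of the same kind, in which the masses of the identified vertices are added.
By the weighted Cayley formula (see \cite{Moo70}), the number of spanning trees of $K(x_1,\dots,x_p)$ is
\begin{equation}\label{eq:cayley}
x_1\dotsm x_p\,(x_1+\dots+x_p)^{p-2}.
\end{equation}

Finally, counting the perfect matchings of a simple graph is \#P-hard, by Valiant's theorem \cite{Val79}.

\section{Separating forests}
\label{sec:forests}

In this section, we prove that $F_{ab|cd}$ is \#P-hard.
We first compute it for the graphs $K(x_1,\dots,x_p)$.
The result is a form of one of Hurwitz's binomial identities \cite{Hur02}, and we include a proof.
Denote by $e_j$ the $j$-th elementary symmetric polynomial.

\begin{lemma}\label{lemma:hurwitz}
Let $K=K(x_1,\dots,x_k,s,s,s,s)$, let $a,b,c,d$ be the last four vertices, and let $\sigma=x_1+\dots+x_k+4s$.
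Then
\[ F_{ab|cd}(K)=s^4\,x_1\dotsm x_k\sum_{j=0}^k j!\,e_j(x_1,\dots,x_k)\,\sigma^{k-j}. \]
\end{lemma}

\begin{proof}
A forest counted by $F_{ab|cd}(K)$ contains a unique path from $a$ to $b$ and a unique path from $c$ to $d$, and these paths are disjoint.
Let $J\subseteq\{1,\dots,k\}$ be the set of their inner vertices, and let $j=|J|$.
There are $(j+1)!$ ways to arrange $J$ into an ordered pair of possibly empty sequences.
For each arrangement, there are $s^4\prod_{i\in J}x_i^2$ ways to choose the edges of the paths.

Identify all vertices of the two paths to a single vertex, which has mass $\sigma-\sum_{i\notin J}x_i$.
The remaining edges of the forest form an arbitrary spanning tree of the resulting graph.
By \eqref{eq:cayley}, they can be chosen in
\[ \Big(\sigma-\sum_{i\notin J}x_i\Big)\,\sigma^{k-j-1}\prod_{i\notin J}x_i \]
ways.
Notice that $\sum_{|J|=j}\big(\prod_{i\in J}x_i\big)\big(\sum_{i\notin J}x_i\big)=(j+1)\,e_{j+1}$, where $e_{k+1}=0$.
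Summing over $J$, we get
\[ \frac{F_{ab|cd}(K)}{s^4\,x_1\dotsm x_k}=\sum_{j=0}^k (j+1)!\,\big(e_j\,\sigma^{k-j}-(j+1)\,e_{j+1}\,\sigma^{k-j-1}\big). \]
The coefficient of $e_j\,\sigma^{k-j}$ on the right is $(j+1)!-j\cdot j!=j!$.
\end{proof}

Let $H$ be a simple graph on $\{1,\dots,n\}$, and let $z\geq 0$ and $s\geq 1$ be integers.
Define $G(H,z,s)$ as the graph obtained from $K(1,\dots,1,s,s,s,s)$, with $n$ masses equal to $1$, by adding $z$ copies of every edge of $H$.
As before, $a,b,c,d$ are the last four vertices.
Define also
\[ P_H(z,\sigma)=\sum_{\Phi} z^{n-k}\,n_1\dotsm n_k\sum_{j=0}^k j!\,e_j(n_1,\dots,n_k)\,\sigma^{k-j}. \]
Here $\Phi$ ranges over all spanning forests of $H$, the number of components of $\Phi$ is $k$, and the components have $n_1,\dots,n_k$ vertices.

\begin{lemma}\label{lemma:expansion}
We have $F_{ab|cd}(G(H,z,s))=s^4\,P_H(z,\,n+4s)$.
\end{lemma}

\begin{proof}
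In a forest of $G(H,z,s)$, the added edges are copies of the edges of a spanning forest $\Phi$ of $H$.
For a given $\Phi$ with $k$ components, the copies can be chosen in $z^{n-k}$ ways.
Contract the chosen copies, and delete the loops and the other added edges.
What is left is $K(n_1,\dots,n_k,s,s,s,s)$.
The ways to complete the chosen copies to a forest of type $ab|cd$ correspond to the forests of type $ab|cd$ in this graph, which are counted by Lemma \ref{lemma:hurwitz}.
\end{proof}

\begin{theorem}\label{thm:forests}
Computing $F_{ab|cd}(G)$, for a connected graph $G$ with four terminals $a,b,c,d$, is \#P-hard.
\end{theorem}

\begin{proof}
Let $H$ be a simple graph with $n=2k$ vertices.
The polynomial $P_H$ has degree at most $n$ in each variable.
By Lemma \ref{lemma:expansion}, we can interpolate it from the numbers $F_{ab|cd}(G(H,z,s))$ with $0\leq z\leq n$ and $1\leq s\leq n+1$.
All these graphs are connected and have polynomial size.

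Let $c_j$ be the coefficient of $z^k\sigma^{k-j}$ in $P_H$.
Only the forests with exactly $k$ components contribute to it.
Since $\sum_j(-1)^{k-j}e_j(n_1,\dots,n_k)=\prod_i(n_i-1)$, we obtain
\[ \sum_{j=0}^k\frac{(-1)^{k-j}}{j!}\,c_j=\sum_{\Phi}\,\prod_{i=1}^k n_i(n_i-1), \]
where $\Phi$ ranges over the spanning forests of $H$ with $k$ components.
A summand on the right vanishes unless $n_i\geq 2$ for all $i$.
As $n_1+\dots+n_k=2k$, this happens exactly when $\Phi$ is a perfect matching.
Therefore the sum is $2^k$ times the number of perfect matchings of $H$.
\end{proof}

\begin{corollary}\label{cor:bipartite}
Theorem \ref{thm:forests} also holds for simple bipartite graphs with all terminals on the same side.
It holds as well for simple bipartite graphs with $a,b$ on one side and $c,d$ on the other.
\end{corollary}

\begin{proof}
Let $G=(V,E)$ be connected and without loops, and subdivide every edge once.
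A forest of type $ab|cd$ in the subdivision contains at least one half of every edge of $G$, because no midpoint can be isolated.
The edges of which it contains both halves form a forest of type $ab|cd$ in $G$, which has $|V|-2$ edges.
For every other edge, either half can be chosen.
So the subdivision multiplies $F_{ab|cd}$ by $2^{|E|-|V|+2}$, and the first statement follows.

For the second one, attach a new leaf to each of $c$ and $d$, and use the leaves as terminals in place of $c$ and $d$.
This does not change the count.
\end{proof}

\section{Quadratic functions of partitions}
\label{sec:quadratic}

In this section, we determine the complexity of $F_f$ for every fixed set $N$ and every fixed function $f$.

Consider a partition of $N$ into non-empty blocks $P_1,\dots,P_4,R_1,\dots,R_t$, with $t\geq 0$.
For a non-empty proper subset $I\subset\{1,2,3,4\}$, let $P_I=\bigcup_{i\in I}P_i$ and
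\[ f_I=f(P_I\,|\,P_{I^c}\,|\,R_1\,|\dotsm|\,R_t). \]

\begin{definition}
The \emph{defect} of $f$ at $(P_1,\dots,P_4;R_1,\dots,R_t)$ is
\[ f_1+f_2+f_3+f_4-f_{12}-f_{13}-f_{14}. \]
We say that $f$ is \emph{quadratic} if all its defects vanish.
\end{definition}

This seven-term relation is the rule used by Kenyon and Wilson to express grove counts through the response matrix \cite{KW11}.
It also appears in the work of Caracciolo, Sokal, and Sportiello \cite{CSS07}.
The algorithmic half of our dichotomy is essentially due to these authors, and we give a direct proof of it.

\begin{lemma}\label{lemma:star-mesh}
Let $G$ be a connected simple graph with positive edge weights, and let $v$ be a vertex which is not a terminal.
Let $w_i$ be the weight of the edge $vi$ (zero if there is no such edge), and let $w=\sum_i w_i$.
Let $G'$ be obtained from $G-v$ by adding an edge of weight $w_iw_j/w$ between any two neighbors $i,j$ of $v$.
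If $f$ is quadratic, then $F_f(G)=w\,F_f(G')$.
\end{lemma}

\begin{proof}
Let $V'$ be the vertex set of $G-v$.
We work in the graded M\"obius algebra $\mathcal A$ of the partition lattice of $V'$.
This is the commutative $\Q$-algebra having the partitions of $V'$ as a basis, where $\pi\rho$ is the join of $\pi$ and $\rho$ if the rank of the join is the sum of the ranks, and is zero otherwise.
The rank of a partition is $|V'|$ minus the number of blocks.
For non-empty $S\subseteq V'$, let $[S]$ be the partition into $S$ and singletons.
The product of the elements $[ij]$ over a set of edges is the partition into components if the edges form a forest, and is zero otherwise.

Define a linear map $\varphi\colon\mathcal A\to\Q$ by $\varphi(\pi)=f(\pi|_N)$ if every block of $\pi$ meets $N$, and $\varphi(\pi)=0$ otherwise.
Let $Z$ be the product of $1+w_{ij}[ij]$ over the edges $ij$ of $G-v$, where $w_{ij}$ is the weight.
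For $m\geq1$, set
\[ E_m=\sum_{|S|=m}w^S\,[S],\qquad\text{where } w^S=\prod_{i\in S}w_i. \]
Sorting the forests of $G$ by the non-empty set of neighbors of $v$, and using $[ij]^2=0$, we find
\begin{equation}\label{eq:two-sides}
F_f(G)=\varphi\Big(Z\sum_{m\geq 1}E_m\Big),\qquad F_f(G')=\varphi\big(Z\exp(E_2/w)\big).
\end{equation}

Let $\mathcal I\subseteq\mathcal A$ be the ideal generated by the elements
\[ \Delta=[bcd]+[acd]+[abd]+[abc]-[ab][cd]-[ac][bd]-[ad][bc], \]
for distinct $a,b,c,d\in V'$.
We check that $\varphi(\pi\Delta)=0$ for every partition $\pi$, so that $\varphi$ vanishes on $\mathcal I$.
\begin{itemize}
\item Suppose that two of the four vertices, say $a$ and $b$, are in the same block of $\pi$.
Then $\pi[abd]=\pi[abc]=\pi[ab][cd]=0$.
The other four products coincide, because $\pi[ac]=\pi[bc]$ and $\pi[ad]=\pi[bd]$.
Hence $\pi\Delta=0$.

\item Suppose that the four vertices are in distinct blocks $P_1,\dots,P_4$.
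If all blocks of $\pi$ meet $N$, then $\varphi(\pi\Delta)$ is a defect of $f$.
If a block different from $P_1,\dots,P_4$ misses $N$, all seven terms vanish.
If one of the four blocks misses $N$, say $P_4$, then the term which leaves $P_4$ alone vanishes.
The other six cancel in pairs, since moving $P_4$ from one block to another does not affect $\varphi$.
\end{itemize}

Next we claim that, for $T\subseteq V'$ with $|T|=m+2\geq 3$,
\begin{equation}\label{eq:pairs}
\sum_{\{i,j\}\subseteq T}[ij]\,[T\setminus\{i,j\}]\equiv m\sum_{i\in T}[T\setminus\{i\}]\pmod{\mathcal I}.
\end{equation}
For $\emptyset\neq S\subsetneq T$, let $g(S)=g(T\setminus S)$ be the class of $[S][T\setminus S]$ in $\mathcal A/\mathcal I$.
Given a partition of $T$ into non-empty sets $S_1,\dots,S_4$, pick $a,b,c,d$ in these four sets and multiply $\Delta$ by $[S_1][S_2][S_3][S_4]$.
This gives
\[ g(S_1\cup S_2\cup S_3)=\sum_{1\leq i<j\leq 3}g(S_i\cup S_j)-\sum_{i=1}^3 g(S_i). \]
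It follows by induction on $|S|$ that
\[ g(S)=\sum_{\{i,j\}\subseteq S}g(\{i,j\})-(|S|-2)\sum_{i\in S}g(\{i\}). \]
Indeed, this is clear for $|S|\leq2$, and the right-hand side obeys the same recursion, being a polynomial of degree at most $2$ without constant term in the indicator vector of $S$.
Take $S=T\setminus\{l\}$ and sum over $l\in T$.
We get $\sum g(\{i\})=m\sum g(\{i,j\})-(m^2-1)\sum g(\{i\})$, which proves \eqref{eq:pairs}.

Now expand $E_2E_m$ as a sum of terms $w_iw_jw^S[ij][S]$.
The terms with $i,j\in S$ vanish.
Those where exactly one of $i,j$ lies in $S$ add up to
\[ m\sum_{|T|=m+1}w^T[T]\sum_{i\in T}w_i. \]
By \eqref{eq:pairs}, those with $i,j\notin S$ add up, modulo $\mathcal I$, to the same expression with the inner sum over $i\notin T$.
Therefore $E_2E_m\equiv m\,w\,E_{m+1}$.
Since $E_1=w$, induction gives $E_2^{\,j}\equiv j!\,w^{j-1}E_{j+1}$ for all $j\geq0$.
Hence $w\exp(E_2/w)\equiv\sum_{m\geq1}E_m$, and we conclude by \eqref{eq:two-sides}.
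\end{proof}

\begin{theorem}\label{thm:dichotomy}
Fix a finite set $N$ and a function $f$ on its partitions.
If $f$ is quadratic, then $F_f$ can be computed in polynomial time.
Otherwise, computing $F_f$ is \#P-hard.
\end{theorem}

\begin{proof}
Suppose that $f$ is quadratic.
Remove the non-terminal vertices one at a time by Lemma \ref{lemma:star-mesh}, merging parallel edges before each step.
The weights that occur are, up to sign, entries of Schur complements of the Laplacian of $G$.
So they are ratios of minors, and have polynomial size.
We end with a weighted graph on the fixed set $N$, where $F_f$ is a sum of boundedly many terms.

Suppose now that $f$ has defect $\delta\neq0$ at $(P_1,\dots,P_4;R_1,\dots,R_t)$.
Let $G$ be a connected graph with terminals $a,b,c,d$.
Choose a representative in each block.
Identify the representatives of $P_1,\dots,P_4$ with $a,b,c,d$, and add the other elements of $N$ to $G$ as new vertices.
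Join each non-representative to the representative of its block by $\lambda\geq 1$ parallel edges.
Join the representative of each $R_i$ to $a$ by $\mu\geq 1$ parallel edges.

The value of $F_f$ on this connected graph is a polynomial in $\lambda$ and $\mu$ of degree at most $|N|$, which we can interpolate.
The coefficient of $\lambda^{|N|-4-t}\mu^0$ comes from the forests with an edge in every bundle of the first kind and no edge of the second kind.
So it equals $F_{f'}(G)$, where $f'(\pi)$ is the value of $f$ on the partition obtained from $\pi$ by replacing $a,b,c,d$ with $P_1,\dots,P_4$ and appending $R_1,\dots,R_t$.
A function on the partitions of four terminals has only one defect.
This is $\delta$ for $f'$, and $-1$ for the indicator function of $ab|cd$.
By the first part of the proof, $F_{f'}+\delta F_{ab|cd}$ can be computed in polynomial time.
We have thus computed $F_{ab|cd}(G)$, and Theorem \ref{thm:forests} applies.
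\end{proof}

\section{Volumes of zonotopes}
\label{sec:volumes}

In this section, we prove that the volume of a zonotope is strongly \#P-hard, and we describe the boundary between easy and hard instances in two families.

For polytopes given by inequalities, Dyer and Frieze showed that the volume is \#P-hard \cite{DF88}, and Brightwell and Winkler later obtained strong hardness by means of order polytopes \cite{BW91}.
For zonotopes, the proof of Dyer, Gritzmann, and Hufnagel starts from a counting problem of subset sum type \cite{DGH98}, as does a related reduction of Cifuentes and Parrilo \cite{CP16}.
Such problems can be solved in polynomial time when the numbers are written in unary, so these reductions say nothing about small generators.
On the positive side, the volume has a fully polynomial randomized approximation scheme \cite{DFK91}.

\subsection{Generators with entries $0$ and $1$}

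Let $G$ be a connected graph with vertex set $V$ and terminals $N$.
Let $U$ be a list of vectors in $\Z^N\subseteq\Z^V$, each with coordinate sum zero.
We denote by $A(G,U)$ the matrix obtained from an oriented incidence matrix of $G$ by appending the columns $U$ and deleting one row.
For $U$ empty, it generates the graphical zonotope of $G$.
Write $u(S)=\sum_{i\in S}u_i$.

\begin{lemma}\label{lemma:minors}
Consider the maximal minor of $A(G,U)$ given by a set of edges $\Phi$ and a sublist $W\subseteq U$.
It vanishes unless $\Phi$ is a forest.
If $\Phi$ is a forest with components $S_1,\dots,S_p$, then its absolute value is
\[ \big|\det\big(u(S_i)\big)_{1\leq i\leq p-1,\ u\in W}\big|. \]
This number does not depend on the order of the components, and it vanishes if some component has no terminal.
\end{lemma}

\begin{proof}
The columns of a cycle are dependent, so assume that $\Phi$ is a forest.
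Then $|W|=p-1$.
The absolute value of the minor is the index of the subgroup generated by $\Phi$ and $W$ in the lattice of integer vectors with sum zero (or $0$, if the index is infinite).
The map $u\mapsto(u(S_1),\dots,u(S_p))$ sends this lattice onto the analogous lattice in $\Z^p$, and its kernel is generated by $\Phi$.
So the index is that of the image of $W$, which is the stated determinant.
If some $S_i$ has no terminal, this image has rank at most $p-2$.
\end{proof}

\begin{theorem}\label{thm:main}
Computing $\vol(A)$ is \#P-complete for each of the following classes of $0/1$ matrices:
\begin{enumerate}
\item totally bimodular matrices in which one column has three ones and every other column has at most two;
\item matrices with distinct columns and exactly two ones in every column.
\end{enumerate}
In particular, computing the volume of a zonotope is strongly \#P-hard.
\end{theorem}

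\begin{proof}
For the first class, let $G$ be a connected simple bipartite graph with $a,b$ on one side and $c,d$ on the other.
Let $u=\mathbf e_a+\mathbf e_b-\mathbf e_c-\mathbf e_d$ and $A=A(G,(u))$, where the deleted row is that of $d$.
As in \cite[Lemma 3.2]{OW21}, the matrix $A$ is totally bimodular: we have $u=(\mathbf e_a-\mathbf e_c)+(\mathbf e_b-\mathbf e_d)$, so every minor involving $u$ is a sum of two minors of incidence matrices.
Orient all edges from the side of $a$ to the side of $c$, and change the sign of the rows on the side of $c$.
Then $A$ belongs to the first class.

By Lemma \ref{lemma:minors}, exactly $F_{ab|cd}(G)$ maximal minors of $A$ have absolute value $2$.
So \eqref{eq:shephard} gives
\begin{equation}\label{eq:volume}
\vol(A)=\det(AA^T)-2\,F_{ab|cd}(G),
\end{equation}
and hardness follows from Corollary \ref{cor:bipartite}.

For the second class, let $G$ be a connected simple bipartite graph with $a,b,c,d$ on the same side.
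Add the edges $ab$ and $cd$, and let $A$ have a column $\mathbf e_i+\mathbf e_j$ for every edge $ij$ of the new graph.
A maximal minor of such a matrix is non-zero if and only if every component of the corresponding spanning subgraph has exactly one cycle, and this cycle is odd.
In that case its absolute value is $2^p$, where $p$ is the number of components (see \cite{Sta91}).
Every odd cycle uses exactly one of the two new edges.
So $p\leq2$, and the subgraphs with $p=2$ are obtained by adding $ab$ and $cd$ to the forests of type $ab|cd$ in $G$.
Therefore $2\vol(A)=\det(AA^T)-8\,F_{ab|cd}(G)$, and we conclude as before.
\end{proof}

\begin{remark}
The zonotopes of the second class are the convex hulls of the degree sequences of the spanning subgraphs of a simple graph.
For the complete graph, the volume was computed by Stanley \cite{Sta91}.
\end{remark}

\subsection{Minors with two absolute values}

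Given a set $S$ of positive integers, we say that $A$ is \emph{$S$-modular} if the absolute values of its non-zero maximal minors belong to $S$.

\begin{proposition}\label{prop:regular}
Suppose that the equation $s_1s_2+s_3s_4=s_5s_6$ has no solution in $S$.
Then the volume can be computed in polynomial time for $S$-modular matrices.
\end{proposition}

\begin{proof}
We use the following theorems of Tutte and of Brylawski and Lucas (see \cite[Chapter 6]{Oxl11}).
A matroid representable over $\Q$ and without a $U_{2,4}$-minor has a totally unimodular representation $(I\,|\,Y_0)$ with respect to any basis.
In addition, if $(I\,|\,X)$ is another rational representation, then $X$ is obtained from $Y_0$ by scaling rows and columns.

Let $A$ be $S$-modular.
A $U_{2,4}$-minor of its matroid would give a three-term Pl\"ucker relation among six non-zero maximal minors, and thus a solution of the equation.
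So the previous theorems apply.
Choose a basis $B$, and write $A=A_B\,(I\,|\,X)$ after reordering the columns.
Consider the bipartite graph on the rows and columns of $X$ whose edges are the non-zero entries, and choose a spanning tree in each component.
In polynomial time we find invertible diagonal matrices $D_1,D_2$ such that $X=D_1YD_2$, where $Y$ has entry $1$ on all edges of these trees.

We have $Y_{ij}=\alpha_i(Y_0)_{ij}\beta_j$ for some scalars, with $|\alpha_i\beta_j|=1$ on the edges of the trees.
Then $|\alpha_i\beta_j|=1$ whenever $i$ and $j$ are in the same component.
So $Y$ differs from $Y_0$ by signs of rows and columns, and $C=(I\,|\,Y)$ is totally unimodular.
We have written $A=HCD$, where $H=A_BD_1$ and $D$ is the diagonal matrix with blocks $D_1^{-1}$ and $D_2$.
Let $|D|$ be its entrywise absolute value.
By Shephard's formula and the Cauchy--Binet formula, $\vol(A)=|\det H|\cdot\det(C\,|D|\,C^T)$.
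\end{proof}

For example, Proposition \ref{prop:regular} applies when all non-zero maximal minors are odd.

\begin{theorem}\label{thm:two-values}
Let $p<q$ be positive integers.
Computing the volume for $\{p,q\}$-modular matrices is \#P-hard if $q=2p$, and takes polynomial time otherwise.
\end{theorem}

\begin{proof}
If $q=2p$, multiply one row of the matrices of Theorem \ref{thm:main}(1) by $p$.
Otherwise let $\rho=q/p$.
A solution of the equation of Proposition \ref{prop:regular} would give $\rho^i+\rho^j=\rho^k$ with $0\leq i\leq j<k\leq2$.
Then $\rho=2$, or $\rho^2=2$, or $\rho^2=\rho+1$.
The first case is excluded, and the other two are impossible because $\rho$ is rational.
\end{proof}

\subsection{Graphical zonotopes with a fixed summand}

We now fix $N$ and $U$, and let the graph vary.
Given a partition $P_1,\dots,P_4,R_1,\dots,R_t$ of $N$ and a sublist $W\subseteq U$ of length $t+1$, define
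\[ y_i=\det\big(u(P_i),u(R_1),\dots,u(R_t)\big)_{u\in W},\qquad i=1,\dots,4. \]
These four numbers add up to zero, because every $u\in W$ has coordinate sum zero.
We say that $U$ is \emph{crossing} if, for some choice of the partition and of $W$, two of them are positive and two are negative.

\begin{theorem}\label{thm:summand}
Computing $\vol(A(G,U))$ for a connected graph $G$ is \#P-hard if $U$ is crossing, and takes polynomial time otherwise.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:minors}, we have $\vol(A(G,U))=F_f(G)$ with
\[ f(S_1|\dotsm|S_p)=\sum_{W\subseteq U,\ |W|=p-1}\big|\det\big(u(S_i)\big)_{i\leq p-1,\ u\in W}\big|. \]
To evaluate $f_I$, put the block $P_{I^c}$ last.
We see that $W$ contributes $|\sum_{i\in I}y_i|$.
So each defect of $f$ is the sum over $W$ of the numbers
\[ h=|y_1|+|y_2|+|y_3|+|y_4|-|y_1+y_2|-|y_1+y_3|-|y_1+y_4|. \]
Since $\sum y_i=0$, this expression is symmetric in $y_1,\dots,y_4$.
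It is also unchanged by a global change of sign.
If $y_2,y_3,y_4\leq0$, then $h=2y_1-2y_1=0$.
If $y_1,y_2>0>y_3,y_4$, then $|y_1+y_3|+|y_1+y_4|=\max(|y_1-y_2|,|y_3-y_4|)$, so that $h=2\min_i|y_i|>0$.
Up to symmetry, these are the only cases.
Therefore $f$ is quadratic if and only if $U$ is not crossing, and the statement follows from Theorem \ref{thm:dichotomy}.
\end{proof}

If $U$ consists of one vector, then necessarily $t=0$, and the criterion takes a simple form.

\begin{corollary}
Fix $u\in\Z^N$ with coordinate sum zero.
The volume of the sum of a graphical zonotope and the segment $[0,u]$ is \#P-hard if $u$ has at least two positive and two negative coordinates.
Otherwise it can be computed in polynomial time.
\end{corollary}

\section{The arithmetic Tutte polynomial}
\label{sec:tutte}

In this section, we extend the hardness of the volume to all evaluations of the arithmetic Tutte polynomial.
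For a set $X\subseteq E$ of columns of $A$, let $m(X)$ be the order of the torsion subgroup of $\Z^r/\langle v_e\rangle_{e\in X}$.

\begin{definition}[\cite{Moc12}]
The \emph{arithmetic Tutte polynomial} of $A$ is
\[ M_A(x,y)=\sum_{X\subseteq E}m(X)\,(x-1)^{r-\rk(X)}(y-1)^{|X|-\rk(X)}. \]
\end{definition}

We have $M_A(1,1)=\vol(A)$.
If $A=A(G,\emptyset)$, then $M_A$ is the Tutte polynomial $T_G$.
Jaeger, Vertigan, and Welsh proved that evaluating $T_G$ at a fixed point $(x,y)\in\Q^2$ is \#P-hard, unless $(x-1)(y-1)=1$ or the point is one of $(1,1)$, $(-1,-1)$, $(0,-1)$, $(-1,0)$ \cite{JVW90}.
At these exceptional points it takes polynomial time.

To handle the exceptional points with $x\neq1$, we keep a list of independent vectors fixed and enlarge the ambient lattice.
This changes $m$ but not the rank function, and is inverse to the reduction operation of Pagaria and Paolini \cite{PP21}.

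\begin{lemma}\label{lemma:overlattice}
Let $G$ be a connected graph with edge set $E$ and rank function $\rho$.
In polynomial time we can construct a non-singular square matrix $A$, with entries in $\{0,\pm1,5\}$, such that for $x\neq1$
\[ M_A(x,y)=(x-1)^{|E|-\rho(E)}\;T_G\Big(x,\,1+\frac5{x-1}\Big). \]
\end{lemma}

\begin{proof}
Orient $G$, and let $\mathcal F\subseteq\Z^E$ be the lattice of integer flows.
Consider the vectors $(\mathbf e_i)_{i\in E}$ in the lattice $\Lambda=\Z^E+\frac15\mathcal F$.
Fix a spanning tree $T$.
The fundamental cycles $\gamma_i$, for $i\notin T$, form a basis of $\mathcal F$, and $\gamma_i-\mathbf e_i$ is a $\{0,\pm1\}$-vector supported in $T$.
So the vectors $\mathbf e_i$ for $i\in T$ and $\gamma_i/5$ for $i\notin T$ form a basis of $\Lambda$.
Let $A$ be the matrix of coordinates of $(\mathbf e_i)_{i\in E}$ in this basis.
Its entries lie in $\{0,\pm1,5\}$.

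The map $\Lambda\to(\Z/5)^E$ given by $v\mapsto 5v$ has kernel $\Z^E$, and its image is the group of $\Z/5$-flows.
It induces an isomorphism from $(\Lambda\cap\Q^X)/\Z^X$ to the group of $\Z/5$-flows supported in $X$.
Indeed, a preimage of such a flow has integer coordinates outside $X$, and these can be subtracted.
Hence $m(X)=5^{|X|-\rho(X)}$.
All sets of columns are independent, so
\[ M_A(x,y)=\sum_{X\subseteq E}5^{|X|-\rho(X)}(x-1)^{|E|-|X|}. \]
Comparing with the subset expansion of $T_G$, we get the statement.
\end{proof}

\begin{theorem}
For every fixed $(x,y)\in\Q^2$, evaluating $M_A(x,y)$ is \#P-hard for matrices with entries in $\{0,\pm1,5\}$.
\end{theorem}

\begin{proof}
If $x\neq1$, apply Lemma \ref{lemma:overlattice}, and notice that no exceptional point lies on the hyperbola $(x-1)(y-1)=5$.
If $x=1$ and $y\neq1$, the point is not exceptional, so the matrices $A(G,\emptyset)$ suffice.
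The point $(1,1)$ is covered by Theorem \ref{thm:main}.
\end{proof}

\section{Applications and examples}
\label{sec:applications}

Formula \eqref{eq:volume} and Lemma \ref{lemma:hurwitz} give explicit volumes when the graph is complete.

\begin{example}
Let $G=K_6$ and $u=(1,1,-1,-1,0,0)$.
Lemma \ref{lemma:hurwitz}, with $k=2$ and all masses equal to $1$, gives $F_{ab|cd}=36+12+2=50$.
The graph has $1296$ spanning trees.
By Cayley's formula, each of the four partitions of type $a|bcd$ is induced by $125+2\cdot16+9=166$ forests.
So $A(G,(u))$ has $1960$ maximal minors of absolute value $1$ and $50$ of absolute value $2$.
Then $\det(AA^T)=2160$, and the sum of the five-dimensional permutohedron and $[0,u]$ has volume $2060$ with respect to its lattice.
\end{example}

The volume and the Gram determinant are two members of the family of power sums $\sum_B|\det A_B|^k$, taken over the bases $B$.
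For $k=0$ we get the number of bases, which is known to be \#P-hard for several classes of matroids, such as the bicircular ones \cite{GN06}.
Sums of even powers of principal minors were shown to be hard in \cite{Gur05, OM21}.
For totally bimodular matrices, the exponent of the Cauchy--Binet formula turns out to be the only easy one.

\begin{corollary}
For every integer $k\geq0$ with $k\neq2$, computing $\sum_B|\det A_B|^k$ is \#P-hard for totally bimodular $0/1$ matrices.
\end{corollary}

\begin{proof}
For the matrices in the first part of the proof of Theorem \ref{thm:main}, the sum equals $\det(AA^T)+(2^k-4)\,F_{ab|cd}(G)$.
\end{proof}

Kenyon and Wilson computed the probability that a loop-erased random walk passes through a given edge in planar lattices \cite{KW15}.
For arbitrary finite graphs we have the following.

\begin{corollary}
Given a connected graph, two vertices, and an edge, it is \#P-hard to compute the probability that the loop-erased random walk from the first vertex to the second uses the edge.
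\end{corollary}

\begin{proof}
The loop-erased walk has the same law as the path between the two vertices in a uniform spanning tree \cite{Pem91}.
Let $G$ have terminals $a,b,c,d$, and add a new edge $bc$.
The number of spanning trees in which the path from $a$ to $d$ uses the new edge is $F_{ab|cd}(G)+F_{ac|bd}(G)$.
The corresponding function of partitions has defect $-2$, so this number is \#P-hard by Theorem \ref{thm:dichotomy}.
The total number of spanning trees is a determinant, and the statement follows.
\end{proof}

Theorem \ref{thm:two-values} treats all sets $S$ with two elements.
For larger sets, Proposition \ref{prop:regular} and Theorem \ref{thm:summand} give sufficient conditions for tractability and for hardness, but we do not have a complete classification.

\begin{question}
For which finite sets $S$ can the volume of the zonotope generated by an $S$-modular matrix be computed in polynomial time?
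\end{question}

\begin{thebibliography}{DGH98}

\bibitem[BW91]{BW91}
G.~Brightwell and P.~Winkler, \emph{Counting linear extensions}, Order \textbf{8} (1991), 225--242.

\bibitem[CP16]{CP16}
D.~Cifuentes and P.~A. Parrilo, \emph{An efficient tree decomposition method for permanents and mixed discriminants}, Linear Algebra and its Applications \textbf{493} (2016), 45--81.

\bibitem[CSS07]{CSS07}
S.~Caracciolo, A.~D. Sokal, and A.~Sportiello, \emph{Grassmann integral representation for spanning hyperforests}, Journal of Physics A \textbf{40} (2007), 13799--13835.

\bibitem[DF88]{DF88}
M.~Dyer and A.~Frieze, \emph{On the complexity of computing the volume of a polyhedron}, SIAM Journal on Computing \textbf{17} (1988), 967--974.

\bibitem[DFK91]{DFK91}
M.~Dyer, A.~Frieze, and R.~Kannan, \emph{A random polynomial-time algorithm for approximating the volume of convex bodies}, Journal of the ACM \textbf{38} (1991), 1--17.

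\bibitem[DGH98]{DGH98}
M.~Dyer, P.~Gritzmann, and A.~Hufnagel, \emph{On the complexity of computing mixed volumes}, SIAM Journal on Computing \textbf{27} (1998), 356--400.

\bibitem[GN06]{GN06}
O.~Gim\'enez and M.~Noy, \emph{On the complexity of computing the Tutte polynomial of bicircular matroids}, Combinatorics, Probability and Computing \textbf{15} (2006), 385--395.

\bibitem[Gur05]{Gur05}
L.~Gurvits, \emph{On the complexity of mixed discriminants and related problems}, Mathematical Foundations of Computer Science 2005, Springer, 2005, pp.~447--458.

\bibitem[Hur02]{Hur02}
A.~Hurwitz, \emph{\"Uber Abel's Verallgemeinerung der binomischen Formel}, Acta Mathematica \textbf{26} (1902), 199--203.

\bibitem[JVW90]{JVW90}
F.~Jaeger, D.~L. Vertigan, and D.~J.~A. Welsh, \emph{On the computational complexity of the Jones and Tutte polynomials}, Mathematical Proceedings of the Cambridge Philosophical Society \textbf{108} (1990), 35--53.

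\bibitem[KW11]{KW11}
R.~W. Kenyon and D.~B. Wilson, \emph{Boundary partitions in trees and dimers}, Transactions of the American Mathematical Society \textbf{363} (2011), 1325--1364.

\bibitem[KW15]{KW15}
R.~W. Kenyon and D.~B. Wilson, \emph{Spanning trees of graphs on surfaces and the intensity of loop-erased random walk on planar graphs}, Journal of the American Mathematical Society \textbf{28} (2015), 985--1030.

\bibitem[Moc12]{Moc12}
L.~Moci, \emph{A Tutte polynomial for toric arrangements}, Transactions of the American Mathematical Society \textbf{364} (2012), 1067--1088.

\bibitem[Moo70]{Moo70}
J.~W. Moon, \emph{Counting labelled trees}, Canadian Mathematical Monographs, vol.~1, 1970.

\bibitem[OM21]{OM21}
N.~Ohsaka and T.~Matsuoka, \emph{Computational complexity of normalizing constants for the product of determinantal point processes}, arXiv preprint 2111.14148 (2021).

\bibitem[OW21]{OW21}
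J.~Oxley and Z.~Walsh, \emph{$2$-modular matrices}, arXiv preprint 2105.04525 (2021).

\bibitem[Oxl11]{Oxl11}
J.~Oxley, \emph{Matroid theory}, second ed., Oxford University Press, 2011.

\bibitem[Pem91]{Pem91}
R.~Pemantle, \emph{Choosing a spanning tree for the integer lattice uniformly}, Annals of Probability \textbf{19} (1991), 1559--1574.

\bibitem[PP21]{PP21}
R.~Pagaria and G.~Paolini, \emph{Representations of torsion-free arithmetic matroids}, European Journal of Combinatorics \textbf{93} (2021), 103272.

\bibitem[She74]{She74}
G.~C. Shephard, \emph{Combinatorial properties of associated zonotopes}, Canadian Journal of Mathematics \textbf{26} (1974), 302--321.

\bibitem[Sta91]{Sta91}
R.~P. Stanley, \emph{A zonotope associated with graphical degree sequences}, Applied Geometry and Discrete Mathematics, DIMACS Series, vol.~4, American Mathematical Society, 1991, pp.~555--570.

\bibitem[Val79]{Val79}
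L.~G. Valiant, \emph{The complexity of computing the permanent}, Theoretical Computer Science \textbf{8} (1979), 189--201.

\end{thebibliography}

\end{document}
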